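\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ax}[1]{\ensuremath{(\mathsf{#1})}}
\newcommand{\otto}{\leftrightarrow}

\begin{document}

\title{Named Models and Finite Axiomatizations\\ of PDL with Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propositional dynamic logic with intersection of programs has long been known to be decidable, but its known complete axiomatizations are infinitary. We show that Segerberg's induction axiom suffices to govern iteration, provided that it may be applied to formulas containing nominals. The proof starts from a named canonical model, in which iteration may be non-standard, and glues finite pieces of it into a standard model. We then eliminate the nominals. This yields finite Hilbert systems, with freshness conditions on some rules, for IPDL and for its extension ICPDL with converse, each in its own language. The completeness theorem with nominals extends to arbitrary conjunctive programs.
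\end{abstract}

\section*{Introduction}

Propositional dynamic logic (PDL) is a common core of program logics, description logics and query languages for graphs. It has a simple complete proof system, in which iteration is described by an unfolding axiom and by Segerberg's induction axiom~\cite{HKT}. Adding intersection of programs upsets the completeness proof in two places. Intersection is not modally definable, so the canonical model need not interpret it correctly. Moreover, the finite model property fails, so iteration can no longer be repaired by filtration. The resulting logic IPDL is nevertheless decidable~\cite{Danecki}, as is its extension ICPDL with converse~\cite{GLL}.

The first difficulty is well understood. Passy and Tinchev~\cite{PT} define intersection using \emph{nominals}, i.e.\ names for states, and treat iteration by a rule with infinitely many premises. Balbiani and Vakarelov~\cite{BV} axiomatize IPDL without nominals, but their system is again infinitary. Finitary systems are known for the iteration-free fragment~\cite{Balbiani,BKL}. The picture is similar for the equational theory of relations under the same operations, known as Kleene allegories~\cite{BP,Pous}, where completeness of induction has been proved for the fragment without identity and converse~\cite{DP18}. To our knowledge, it has remained open whether induction can replace the infinitary rule in the presence of intersection, and no finite Hilbert system has been given for IPDL or ICPDL.

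We settle this using \emph{named canonical models}. The technique goes back to the Sofia school~\cite{PT,GG}, and we take it from Schr\"oder and Pattinson~\cite{SP}, who develop it for coalgebraic hybrid logics. Its point is that witnesses for bounded operators can be pasted into a consistent set under fresh names, and that once every state has a name, the substitution instances of an axiom speak about all states. In~\cite{SP} this is applied to pure frame conditions, and iteration is not considered. We apply it to the induction axiom, which in a named model provides induction \emph{with arbitrary states as parameters}. Holding the end of a path fixed by a name, we can then prove properties of pairs of states by induction, and this is what intersection requires.

Specifically, we prove that Segerberg's axioms, the usual laws for nominals, one axiom for intersection and one naming rule are complete (Theorem~\ref{thm:main}). From this we derive finite systems for ICPDL and IPDL whose derivations stay within these languages (Theorems~\ref{thm:icpdl} and~\ref{thm:ipdl}). Here, \emph{finite} means finitely many schemes of axioms and of rules, each rule having finitely many premises; rules may involve freshness conditions and substitution. Finally, we cover the conjunctive programs of~\cite{FFP} (Theorem~\ref{thm:conj}).

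Several ingredients have precedents. Passing through non-standard models is classical for PDL~\cite{HKT}, and induction over definable sets of types is used for orders and trees in~\cite{Doets,GtC}. Gluing finite pieces of a model is the mosaic method~\cite{Nemeti}. Our configurations are modelled on the automata and derivatives of~\cite{BP,Nakamura}, and treating intersection as a product along a path in a tree comes from the decision procedures of~\cite{Danecki,GLL}. The completeness proofs below do not rely on results from these works beyond elementary reasoning in PDL and S5.

\section{Hybrid PDL with Intersection}

We fix countably infinite sets of propositional variables $p$, nominals $i$ and atomic programs $a$. Formulas and programs are given by
\begin{align*}
\phi,\psi&::=\bot\mid p\mid i\mid\neg\phi\mid\phi\land\psi\mid\dia\alpha\phi,\\
\alpha,\beta&::=a\mid\U\mid\phi?\mid\alpha^-\mid\alpha;\beta\mid\alpha\cup\beta\mid\alpha\cap\beta\mid\alpha^*.
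\end{align*}
We abbreviate $[\alpha]\phi=\neg\dia\alpha\neg\phi$, $@_i\phi=\dia\U(i\land\phi)$ and $\lp(\alpha)=\dia{\alpha\cap\top?}\top$. Converse is optional: this section and the next apply to the language with it and to the language without it. ICPDL is the fragment without nominals and $\U$, and IPDL omits converse as well.

A \emph{structure} $M=(W,R,V)$ consists of a non-empty set $W$ of states, a relation $R_\alpha$ on $W$ for \emph{every} program $\alpha$, and a valuation $V$ that sends variables to subsets of $W$ and nominals to singletons. Satisfaction is defined as usual, with $\dia\alpha$ interpreted by $R_\alpha$, and $\Sem\phi$ is the set of states satisfying $\phi$. Writing composition of relations also as `;', consider the equations
\begin{equation}\label{eq:sem}
\begin{gathered}
R_\U=W\times W,\qquad R_{\phi?}=\{(x,x)\mid x\in\Sem\phi\},\qquad R_{\alpha^-}=R_\alpha^{-1},\\
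R_{\alpha;\beta}=R_\alpha;R_\beta,\qquad R_{\alpha\cup\beta}=R_\alpha\cup R_\beta,\qquad R_{\alpha\cap\beta}=R_\alpha\cap R_\beta.
\end{gathered}
\end{equation}
A \emph{standard model} is a structure that satisfies~\eqref{eq:sem} and in which $R_{\alpha^*}$ is always the reflexive transitive closure of $R_\alpha$. Validity refers to standard models.

\begin{exas}\label{ex:basic}
\begin{enumerate}
\item The formula $[a^*](\dia a\top\land\neg\lp(a;a^*))$ holds in the natural numbers with successor, and in no finite standard model.
\item If $p$ does not occur in $\alpha$ or $\beta$, then $\dia\alpha p\to\dia\beta p$ is valid iff $R_\alpha\subseteq R_\beta$ in all standard models. Thus ICPDL contains the equational theory of Kleene allegories.
\end{enumerate}
\end{exas}

The Hilbert system $\Hy$ has as axioms the propositional tautologies and the schemes
\[
\begin{array}{ll}
\ax{K}&\neg\dia\alpha\bot\qquad\dia\alpha(\phi\lor\psi)\to\dia\alpha\phi\lor\dia\alpha\psi\\[2pt]
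\ax{Prog}&\dia{\psi?}\phi\otto\psi\land\phi\qquad\dia{\alpha;\beta}\phi\otto\dia\alpha\dia\beta\phi\\[2pt]
&\dia{\alpha\cup\beta}\phi\otto\dia\alpha\phi\lor\dia\beta\phi\\[2pt]
\ax{Conv}&\phi\to[\alpha]\dia{\alpha^-}\phi\qquad\phi\to[\alpha^-]\dia\alpha\phi\\[2pt]
\ax{Fix}&\dia{\alpha^*}\phi\otto\phi\lor\dia\alpha\dia{\alpha^*}\phi\\[2pt]
\ax{Ind}&[\alpha^*](\phi\to[\alpha]\phi)\to(\phi\to[\alpha^*]\phi)\\[2pt]
\ax{Univ}&\phi\to\dia\U\phi\qquad\dia\U\phi\to[\U]\dia\U\phi\qquad\dia\alpha\phi\to\dia\U\phi\\[2pt]
\ax{Nom}&\dia\U i\qquad @_i\phi\to[\U](i\to\phi)\\[2pt]
\ax{Int}&\dia{\alpha\cap\beta}i\otto\dia\alpha i\land\dia\beta i.
\end{array}
\]
Its rules are modus ponens and
\[
\ax{Mon}\ \frac{\phi\to\psi}{\dia\alpha\phi\to\dia\alpha\psi}
\qquad\qquad
\ax{Cov}\ \frac{\neg\dia\gamma i}{\neg\dia\gamma\top}\quad(i\text{ not in }\gamma).
\]
The covering rule \ax{Cov}~\cite{PT,GG} does the work of both the Name and the Paste rule of~\cite{SP}. It preserves validity: if $x\mathrel{R_\gamma}y$, then we may let $i$ denote $y$ without changing $R_\gamma$. Hence $\Hy$ is sound. As PDL is not compact, completeness will always mean that every valid formula is derivable.

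\section{Completeness of Induction}

We show that every consistent formula has a standard model. The first step is a named canonical model, which interprets everything except iteration correctly. The second step associates to pairs of its states finite descriptions that are accessible to the induction axiom. In the third step we glue along these descriptions.

\subsection{Named Weak Models}

\begin{defi}
A \emph{weak model} is a structure satisfying~\eqref{eq:sem} in which each $R_{\alpha^*}$ is a preorder containing $R_\alpha$, and for all $\alpha$ and $\chi$,
\begin{equation}\label{eq:ind}
\Sem{\dia\alpha\chi}\subseteq\Sem\chi\quad\text{implies}\quad\Sem{\dia{\alpha^*}\chi}\subseteq\Sem\chi.
\end{equation}
It is \emph{named} if every state is denoted by a nominal. A set $\Gamma$ of formulas is \emph{pasted} if for every $@_i\dia\alpha\psi\in\Gamma$ there is a nominal $j$ with $@_i\dia\alpha(\psi\land j)\in\Gamma$.
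\end{defi}

The next two lemmas follow the usual pattern~\cite{PT,SP}.

\begin{lem}[Lindenbaum lemma]\label{lem:lind}
Every consistent formula belongs to a pasted maximally consistent set.
\end{lem}

\begin{proof}
Starting from the given formula, run through all formulas and add each one if this preserves consistency. On adding $@_i\dia\alpha\psi$, add also $@_i\dia\alpha(\psi\land j)$ for a nominal $j$ that has not occurred so far. To see that this preserves consistency, let $\theta$ be the conjunction of the finitely many formulas already present, and put $\gamma=\theta?;\U;i?;\alpha;\psi?$. Then $\dia\gamma\chi$ is provably equivalent to $\theta\land @_i\dia\alpha(\psi\land\chi)$. An inconsistency would give $\vdash\neg\dia\gamma j$, hence $\vdash\neg\dia\gamma\top$ by \ax{Cov}, and so $\vdash\neg\theta$.
\end{proof}

\begin{lem}[Named model lemma]\label{lem:named}
Every consistent formula $\phi$ is satisfied in a named weak model.
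\end{lem}

\begin{proof}
Take a pasted maximally consistent set $\Gamma$ containing $\dia\U\phi$, and put $\Gamma_i=\{\psi\mid @_i\psi\in\Gamma\}$. By \ax{Univ}, $\dia\U$ is an S5 diamond, and by \ax{Nom}, $@_i\psi$ is equivalent to $[\U](i\to\psi)$. Hence each $\Gamma_i$ is maximally consistent and contains $i$ and $\dia\U\phi$. The same axioms yield
\[
@_ij\land @_j\psi\to @_i\psi
\qquad\text{and}\qquad
@_i\dia\alpha(\psi\land j)\otto @_i\dia\alpha j\land @_j\psi.
\]
Let $W$ be the set of all $\Gamma_i$, and let a variable or nominal hold at the sets that contain it. By the first formula, $j$ holds only at $\Gamma_j$. Put $\Gamma_i\mathrel{R_\alpha}\Gamma_j$ iff $\dia\alpha j\in\Gamma_i$. By the second formula, this does not depend on the name chosen for $\Gamma_j$. The second formula and pastedness also show, by induction on $\psi$, that $\psi$ holds at $\Gamma_i$ iff $\psi\in\Gamma_i$.

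Thus $\phi$ is satisfied, and all axioms hold at all states. Since every state has a name, the instances of \ax{Prog}, \ax{Conv}, \ax{Nom} and \ax{Int} at nominals give~\eqref{eq:sem}. Likewise, \ax{Fix} shows that $R_{\alpha^*}$ is reflexive and contains $R_\alpha$. Condition~\eqref{eq:ind} follows from \ax{Ind} for $\neg\chi$. Applying it to $\chi=\dia{\alpha^*}j$ shows that $R_{\alpha^*}$ is transitive.
\end{proof}

\subsection{Configurations}

Fix a named weak model $M=(W,R,V)$. We call the sets $\Sem\chi$ and the relations $R_\pi$ \emph{definable}. We picture the execution of a program as moving tokens through $M$, where an intersection runs two executions side by side. An execution can enter and leave a part of a model while still unfinished, so we need to record its intermediate stages.

To each program $\alpha$ we assign a polynomial set functor $F_\alpha$:
\begin{gather*}
F_aX=F_{\psi?}X=\{\inn(x),\out(x)\mid x\in X\},\qquad F_\U X=\{*\},\qquad F_{\alpha^-}=F_\alpha,\\
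F_{\alpha\cup\beta}=F_{\alpha;\beta}=F_\alpha+F_\beta,\qquad F_{\alpha\cap\beta}=F_\alpha\times F_\beta,\qquad F_{\alpha^*}X=F_\alpha X+X.
\end{gather*}
Elements $c\in F_\alpha X$ are \emph{configurations}, and the elements of $X$ occurring in $c$ are its \emph{tokens}. For a map $h$, we write $hc$ for the result of applying $h$ to all tokens. Note that $F_\alpha X$ is finite for finite $X$, and that $F_\alpha X\cap F_\alpha Y=F_\alpha(X\cap Y)$. Let $\bullet$ be a placeholder, and let $c[x]$ arise from $c$ by replacing $\bullet$ with $x$.

\begin{defi}\label{def:conf}
We define sets $I_\alpha,O_\alpha\subseteq F_\alpha\{\bullet\}$ of \emph{initial} and \emph{final} configurations, and a relation $\preceq_\alpha$ on $F_\alpha W$. We write $I_\alpha(x)=\{c[x]\mid c\in I_\alpha\}$, and similarly $O_\alpha(x)$. \emph{A set on either side of $\preceq_\alpha$ stands for some member of it.}
\begin{enumerate}
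\item If $\alpha$ is atomic or a test, then $I_\alpha=\{\inn(\bullet)\}$ and $O_\alpha=\{\out(\bullet)\}$. The relation consists of equality and the pairs $\inn(x)\preceq_\alpha\out(y)$ with $x\mathrel{R_\alpha}y$.
\item For $\U$, the only configuration is initial, final and related to itself.
\item For $\alpha^-$, exchange $I_\alpha$ with $O_\alpha$ and reverse $\preceq_\alpha$.
\item For $\alpha\cup\beta$, take the disjoint unions of the data for $\alpha$ and $\beta$. For $\alpha\cap\beta$, take their products, with pairs related componentwise.
\item For $\alpha;\beta$, the initial configurations are $I_\alpha$ and the final ones $O_\beta$. The relation is the disjoint union of $\preceq_\alpha$ and $\preceq_\beta$, together with all $(c,d)\in F_\alpha W\times F_\beta W$ such that $c\preceq_\alpha O_\alpha(w)$ and $I_\beta(w)\preceq_\beta d$ for some $w$.
\item For $\alpha^*$, the initial configurations are $I_\alpha+\{\bullet\}$ and the final ones $O_\alpha+\{\bullet\}$. The two summands are unrelated, and on the summand $W$ the relation is equality. On $F_\alpha W$, put $c\preceq_{\alpha^*}d$ iff $c\preceq_\alpha d$ or, for some $w,w'$,
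\[
c\preceq_\alpha O_\alpha(w),\qquad w\mathrel{R_{\alpha^*}}w',\qquad I_\alpha(w')\preceq_\alpha d.
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:conf}
For every program $\alpha$:
\begin{enumerate}
\item[(a)] $\preceq_\alpha$ is a preorder.
\item[(b)] If $I_\alpha(x)\preceq_\alpha O_\alpha(y)$, then $x\mathrel{R_\alpha}y$.
\item[(c)] For $c,d\in F_\alpha(W\cup\{\bullet\})$, the relation $T_\alpha(c,d)=\{(x,y)\mid c[x]\preceq_\alpha d[y]\}$ is definable.
\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction on $\alpha$.

(a) Everything is immediate from the inductive hypothesis, except composing two instances $c\preceq_{\alpha^*}c'\preceq_{\alpha^*}c''$ of the displayed clause. Let their witnesses be $w_1,w_1'$ and $w_2,w_2'$. Then $I_\alpha(w_1')\preceq_\alpha c'\preceq_\alpha O_\alpha(w_2)$, so $w_1'\mathrel{R_\alpha}w_2$ by (a) and (b) for $\alpha$. Hence $w_1\mathrel{R_{\alpha^*}}w_2'$, and $c\preceq_{\alpha^*}c''$.

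(b) For $\alpha;\beta$, the witness $w$ satisfies $x\mathrel{R_\alpha}w\mathrel{R_\beta}y$. For $\alpha^*$, we obtain $x=y$, or $x\mathrel{R_\alpha}y$, or $x\mathrel{R_\alpha}w\mathrel{R_{\alpha^*}}w'\mathrel{R_\alpha}y$, and each of these gives $x\mathrel{R_{\alpha^*}}y$. The other cases follow directly from~\eqref{eq:sem}.

(c) Put $\lambda_\bullet=\rho_\bullet=\top?$. For a state $s$ with name $i$, put $\lambda_s=\U;i?$ and $\rho_s=i?;\U$. For tokens $s,t$ and a program $\pi$, the program $\lambda_s;\pi;\rho_t$ then defines $\{(x,y)\mid s[x]\mathrel{R_\pi}t[y]\}$. With $\pi$ one of $\alpha$, $\top?$ and $\bot?$, this covers atomic programs, tests, and the second summand of an iteration. The relation for $\U$ is $R_\U$, and unrelated summands give $R_{\bot?}$. For converse and intersection we have
\[
T_{\alpha^-}(c,d)=T_\alpha(d,c)^{-1},\qquad
T_{\alpha\cap\beta}((c,c'),(d,d'))=T_\alpha(c,d)\cap T_\beta(c',d').
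\]
Within a summand of a union or composition, the relation is inherited. In the two remaining cases,
\begin{align*}
T_{\alpha;\beta}(c,d)&=\textstyle\bigcup_{o\in O_\alpha,\,\iota\in I_\beta}T_\alpha(c,o);T_\beta(\iota,d),\\
T_{\alpha^*}(c,d)&=T_\alpha(c,d)\cup\textstyle\bigcup_{o\in O_\alpha,\,\iota\in I_\alpha}T_\alpha(c,o);R_{\alpha^*};T_\alpha(\iota,d).
\end{align*}
The unions are finite, so all these relations are definable by~\eqref{eq:sem}.
\end{proof}

Now fix a formula $\phi$ that holds at a state $x_0$ of $M$. Let $\Sigma$ be the set of subformulas of $\phi$, including those inside tests. Let $\Pi$ consist of the programs $\alpha;\psi?;\U$ for $\dia\alpha\psi\in\Sigma$, together with their subprograms. Let $C\subseteq W$ consist of $x_0$ and the states denoted by nominals in $\phi$. These three sets are finite.

\begin{defi}
A \emph{similarity} is a bijection $f:X\to Y$ between finite subsets of $W$ containing $C$ that fixes $C$ pointwise and satisfies
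\[
x\in\Sem\psi\iff fx\in\Sem\psi,\qquad\qquad c\preceq_\alpha d\iff fc\preceq_\alpha fd
\]
for all $x\in X$, $\psi\in\Sigma$, $\alpha\in\Pi$ and $c,d\in F_\alpha X$. We write $(x,y)\approx(x',y')$ if some similarity sends $x$ to $x'$ and $y$ to $y'$.
\end{defi}

Similarities are closed under inverses, composition and restriction to sets containing $C$. In particular, $\approx$ is an equivalence relation.

\begin{lem}[Definability lemma]\label{lem:def}
If $Z\subseteq W\times W$ is closed under $\approx$ and $y\in W$, then $\{x\mid(x,y)\in Z\}$ is definable.
\end{lem}

\begin{proof}
Consider the following finitely many conditions on $x$:
\begin{itemize}
\item $x=s$, for $s\in C\cup\{y\}$;
\item $x\in\Sem\psi$, for $\psi\in\Sigma$;
\item $c[x]\preceq_\alpha d[x]$, for $\alpha\in\Pi$ and $c,d\in F_\alpha(C\cup\{y,\bullet\})$.
\end{itemize}
Conditions of the first kind are defined by nominals. Those of the third kind are defined by $\lp(\pi)$, where $\pi$ defines $T_\alpha(c,d)$. If $x$ and $x'$ agree on all conditions, then $(x,y)\approx(x',y)$. So the given set is a Boolean combination of definable sets.
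\end{proof}

\subsection{From Weak to Standard Models}

\begin{defi}
A \emph{patchwork} is an undirected tree in which each node $t$ carries a finite set $B_t\supseteq C$, its \emph{bag}, and an injection $h_t:B_t\to W$ fixing $C$ pointwise, such that
\begin{itemize}
\item the nodes whose bags contain any given element form a connected subtree;
\item for adjacent $s,t$, the map $h_su\mapsto h_tu$ ($u\in B_s\cap B_t$) is a similarity.
\end{itemize}
The elements of bags are called \emph{points}. A point $u$ is \emph{labelled} $\psi\in\Sigma$ if $h_tu\in\Sem\psi$ for some, equivalently every, $t$ with $u\in B_t$.

For $\alpha\in\Pi$ we define a relation $S_\alpha$ on points. We put $u\mathrel{S_a}v$ iff $h_tu\mathrel{R_a}h_tv$ for some $t$ with $u,v\in B_t$. The relation $S_{\psi?}$ is the identity on the points labelled $\psi$. All other constructs, \emph{including iteration}, have their standard meaning.
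\end{defi}

An \emph{extension} of a patchwork adds nodes and keeps the old edges, bags and maps. It preserves labels and can only enlarge the relations $S_\alpha$.

We first show that gluing creates no unwanted connections. An \emph{$\alpha$-run} along a walk $t_0,\dots,t_n$ in the tree is a sequence $c_0,\dots,c_{n+1}$ such that
\[
c_k,c_{k+1}\in F_\alpha B_{t_k}\qquad\text{and}\qquad h_{t_k}c_k\preceq_\alpha h_{t_k}c_{k+1}\qquad(0\le k\le n).
\]
For $1\le k\le n$, we say that the run \emph{crosses} the edge $t_{k-1}t_k$ in the configuration $c_k$. If one run ends in $c$ at a node $t$, another begins in $d$ at $t$, and $h_tc\preceq_\alpha h_td$, then by transitivity the two can be concatenated, omitting $c$ and $d$.

\begin{lem}\label{lem:straight}
Let $\alpha\in\Pi$. For every $\alpha$-run along a walk from $s$ to $t$, there is one along the simple path from $s$ to $t$ with the same first and last configurations.
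\end{lem}

\begin{proof}
If the walk is not simple, then $t_{k-1}=t_{k+1}=r$ for some $k$ and $r$. The tokens of $c_k$ and $c_{k+1}$ lie in $B_r\cap B_{t_k}$. Hence $h_{t_k}c_k\preceq_\alpha h_{t_k}c_{k+1}$ implies $h_rc_k\preceq_\alpha h_rc_{k+1}$, and so $h_rc_{k-1}\preceq_\alpha h_rc_{k+2}$. Delete $t_k,t_{k+1},c_k,c_{k+1}$ and repeat.
\end{proof}

\begin{lem}[Reflection lemma]\label{lem:reflect}
In any patchwork, let $\alpha\in\Pi$, $u\in B_s$, $v\in B_t$ and $u\mathrel{S_\alpha}v$. Then there is an $\alpha$-run along the simple path from $s$ to $t$ that begins in $I_\alpha(u)$ and ends in $O_\alpha(v)$. In particular, if $s=t$, then $h_tu\mathrel{R_\alpha}h_tv$.
\end{lem}

\begin{proof}
The last claim follows from the first by Lemma~\ref{lem:conf}(b). We prove the first by induction on $\alpha$. By Lemma~\ref{lem:straight}, a run along any walk from $s$ to $t$ suffices. By connectedness, a configuration whose only token is $u$ can be carried unchanged between any two nodes whose bags contain $u$.

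If $\alpha$ is atomic or a test, there is a node $r$ with $u,v\in B_r$ and $h_ru\mathrel{R_\alpha}h_rv$. Carry $\inn(u)$ from $s$ to $r$, pass to $\out(v)$ there, and carry this to $t$. For $\U$, use the constant run. For converse, reverse a run, and for union, use a run of the appropriate summand.

For $\alpha\cap\beta$, the inductive hypothesis gives two runs along the \emph{same} path, which we pair term by term.

For $\alpha;\beta$, let $u\mathrel{S_\alpha}w\mathrel{S_\beta}v$ with $w\in B_r$. Take an $\alpha$-run from $s$ to $r$ and a $\beta$-run from $r$ to $t$. Both are $(\alpha;\beta)$-runs. They can be concatenated, since every member of $O_\alpha(h_rw)$ is $\preceq_{\alpha;\beta}$-below every member of $I_\beta(h_rw)$.

For $\alpha^*$, if $u=v$ then carry the configuration $u$ of the second summand. Otherwise, concatenate the $\alpha$-runs for the steps of a finite $S_\alpha$-path from $u$ to $v$. This is possible as in the previous case, because $R_{\alpha^*}$ is reflexive.
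\end{proof}

Conversely, all wanted connections can be created. Call $(x,y)\in W\times W$ \emph{$\alpha$-realizable} if, whenever a finite patchwork has points $u,v\in B_t$ with $(h_tu,h_tv)\approx(x,y)$, it has a finite extension in which $u\mathrel{S_\alpha}v$. By definition, the set of $\alpha$-realizable pairs is closed under $\approx$.

\begin{lem}[Existence lemma]\label{lem:exist}
For $\alpha\in\Pi$, every pair in $R_\alpha$ is $\alpha$-realizable.
\end{lem}

\begin{proof}
Suppose that $u,v\in B_t$ and $(h_tu,h_tv)\approx(x,y)$, and let $X\subseteq W$ be finite. We can attach to $t$ a leaf whose bag consists of $C\cup\{u,v\}$ and one new point for each state in $X\setminus(C\cup\{x,y\})$. Its map fixes $C$, sends $u,v$ to $x,y$, and sends the new points to their states. The result is a patchwork. We call this step \emph{pasting $X$}.

We use induction on $\alpha$. For atomic programs, paste $\emptyset$. For a test $\psi?$ we have $x=y\in\Sem\psi$, so $u=v$ and this point is labelled $\psi$. The cases of $\U$, converse and union are immediate. For $\alpha\cap\beta$, extend first for $\alpha$ and then for $\beta$. For $\alpha;\beta$, choose $z$ with $x\mathrel{R_\alpha}z\mathrel{R_\beta}y$ and paste $\{z\}$. If $w$ is the point of the new bag sent to $z$, extend so that $u\mathrel{S_\alpha}w$, and then so that $w\mathrel{S_\beta}v$.

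For $\alpha^*$, fix $y$ and put
\[
G=\{x\in W\mid(x,y)\text{ is $\alpha^*$-realizable}\}.
\]
By Lemma~\ref{lem:def}, $G=\Sem\chi$ for some formula $\chi$. We have $y\in G$, since $(h_tu,h_tv)\approx(y,y)$ forces $u=v$. Suppose that $x\mathrel{R_\alpha}z\in G$, and let $(h_tu,h_tv)\approx(x,y)$. Paste $\{z\}$, obtaining $w$ as before. Extend so that $u\mathrel{S_\alpha}w$, using the inductive hypothesis, and then so that $w\mathrel{S_{\alpha^*}}v$, using $z\in G$. This gives $u\mathrel{S_{\alpha^*}}v$, so $x\in G$. We have shown $\Sem{\dia\alpha\chi}\subseteq\Sem\chi$. By~\eqref{eq:ind}, every $x$ with $x\mathrel{R_{\alpha^*}}y$ lies in $G$.
\end{proof}

We now build an increasing sequence of finite patchworks, beginning with a single node whose bag is $C$. If $u\in B_t$ is labelled $\dia\alpha\psi$, then $(h_tu,h_tu)\in R_{\alpha;\psi?;\U}$. By the existence lemma, we can therefore choose each stage so that $u\mathrel{S_{\alpha;\psi?;\U}}u$ for all points $u$ of the previous stage and all their labels $\dia\alpha\psi$. The union of the sequence is a patchwork.

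Let $M'$ be the standard model on its points that interprets each atomic $a\in\Pi$ by $S_a$, and the variables and nominals in $\Sigma$ by their labels. Other symbols are interpreted arbitrarily. Each nominal in $\Sigma$ labels exactly one point, because the maps $h_t$ are injective and fix $C$.

\begin{lem}[Truth lemma]\label{lem:truth}
A formula in $\Sigma$ holds at a point $u$ of $M'$ iff it labels $u$.
\end{lem}

\begin{proof}
We use induction on the length of the formula. The only non-trivial case is $\dia\alpha\psi$. Put $\pi=\alpha;\psi?;\U$. By the inductive hypothesis for $\psi$ and the tests in $\alpha$, the program $\pi$ denotes $S_\pi$ in $M'$. So $\dia\alpha\psi$ holds at $u$ iff $u\mathrel{S_\pi}u$. If $u$ has this label, then $u\mathrel{S_\pi}u$ by construction. Conversely, if $u\mathrel{S_\pi}u$ and $u\in B_t$, then $h_tu\mathrel{R_\pi}h_tu$ by the reflection lemma, so $h_tu\in\Sem{\dia\alpha\psi}$.
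\end{proof}

Putting the three steps together, we obtain our main result.

\begin{thm}\label{thm:main}
Every formula satisfied in a named weak model is satisfied in a standard model. The system $\Hy$ is sound and complete, with or without converse.
\end{thm}

\begin{proof}
The point $x_0\in C$ is labelled $\phi$, so it satisfies $\phi$ in $M'$. By Lemma~\ref{lem:named}, every consistent formula thus has a standard model.
\end{proof}

\begin{rem}
It is essential that \ax{Ind} applies to formulas with nominals. Consider the structures on $\mathbb Z$ in which atomic programs denote the successor relation, variables are false and nominals are arbitrary. Interpret compound programs in the standard way, except that the one program $a^*$ denotes $\mathbb Z\times\mathbb Z$. Nominal-free formulas are invariant under translations and hence constant, so \ax{Ind} holds for them. All other axioms and all rules of $\Hy$ are sound for this class. Yet the valid IPDL formula $\lp(a;a^*)\to\lp(a;a;(a;a)^*)$ fails.
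\end{rem}

\begin{rem}
In contrast to the setting of~\cite{SP}, the theorem cannot extend to all pure frame conditions. The pure axioms $\dia ai\to[a]i$ make atomic programs deterministic, and validity in deterministic IPDL is not recursively enumerable~\cite{Harel}.
\end{rem}

\section{Eliminating Nominals}

Derivations in $\Hy$ use nominals and $\U$ even if their conclusions do not. A variable cannot simply be declared to be a nominal, as no formula says that it holds at only one state. We get around this by reasoning about the model in which all states satisfying the variable have been \emph{identified}.

For a nominal-free language, let $\G$ consist of those axioms and rules of $\Hy$ that belong to the language, uniform substitution of formulas for variables, the axiom $\dia{\alpha\cap\beta}\phi\to\dia\alpha\phi\land\dia\beta\phi$, and the rules
\begin{align*}
\ax{Meet}&\quad\frac{\dia\gamma p\to\dia\alpha p\land\dia\beta p}{\dia\gamma p\to\dia{\alpha\cap\beta}p}&&(p\text{ not in }\alpha,\beta,\gamma),\\[4pt]
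\ax{Point}&\quad\frac{\neg\dia{\gamma[(p?;\beta;p?)^*/a]}p}{\neg\dia{\gamma[\top?/a]}\top}&&(p\text{ not in }\gamma).
\end{align*}
Here $\gamma[\pi/a]$ is the result of substituting $\pi$ for $a$ in $\gamma$. Both rules preserve validity. Indeed, if the conclusion fails, then its first diamond has a witness $y$, and the premise fails once we let $p$ denote $\{y\}$. For \ax{Point}, note that $(p?;\beta;p?)^*$ then denotes the identity.

Write $\alpha\le\beta$ if $\G$ derives $\dia\alpha p\to\dia\beta p$ for a fresh $p$, and $\alpha\equiv\beta$ if $\alpha\le\beta\le\alpha$. The constructs of PDL with converse are monotone in this preorder, by the usual derivations. By the new axiom and \ax{Meet}, $\alpha\cap\beta$ is a greatest lower bound of $\alpha$ and $\beta$, so intersection is monotone too. Hence equivalent formulas and programs may replace each other in any context.

\subsection{Languages with Converse or a Universal Program}

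\begin{thm}\label{thm:icpdl}
The system $\G$ is sound and complete for ICPDL, and for the extensions of IPDL and ICPDL with $\U$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, a valid formula has a derivation in $\Hy$, which uses converse only if the language has it. We translate this derivation, regarding nominals as otherwise unused variables.

First note that if $p\to[\delta]\dia\delta p$ is derivable, then $\dia{\delta^*}$ is an S5 diamond: we get $\dia{\delta^*}p\to[\delta]\dia{\delta^*}p$ by \ax{Fix}, and then $\dia{\delta^*}p\to[\delta^*]\dia{\delta^*}p$ by \ax{Ind}.

Let $A$ be a finite non-empty set containing the atomic programs of the derivation. Put $\zeta=\U$ if $\U$ is available, and $\zeta=(\bigcup_{a\in A}(a\cup a^-))^*$ otherwise. Then $\dia\zeta$ is an S5 diamond, and $\alpha\le\zeta$ for every program $\alpha$ over $A$, by induction on $\alpha$. For such $\alpha$ we thus derive
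\begin{equation}\label{eq:glob}
\dia\zeta\chi\to[\alpha]\dia\zeta\chi.
\end{equation}
For a finite set $N$ of nominals, put
\[
\delta_N=\top?\cup\textstyle\bigcup_{i\in N}(i?;\zeta;i?),\qquad E=E_N=\delta_N^*,\qquad\varepsilon_N=\bigwedge_{i\in N}\dia\zeta i.
\]
By the initial observation, $\dia E$ is an S5 diamond. For expressions with nominals in $N$, define a translation by
\begin{gather*}
p^N=\dia Ep,\qquad i^N=\dia Ei,\qquad a^N=E;a;E,\qquad\U^N=\zeta,\\
(\psi?)^N=\psi^N?;E,\qquad(\alpha^*)^N=(\alpha^N)^*;E,
\end{gather*}
commuting with all other constructs. A simultaneous induction gives
\begin{equation}\label{eq:sat}
\vdash\dia E\psi^N\otto\psi^N\qquad\text{and}\qquad E;\alpha^N;E\equiv\alpha^N.
\end{equation}
Negation and converse use the symmetry of $E$, and iteration uses \ax{Fix}. For intersection, $E;(\alpha^N\cap\beta^N);E$ is below both $\alpha^N$ and $\beta^N$. The other cases use $E;E\equiv E$ and $\top?\le E\le\zeta$.

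Next we derive, for $i\in N$,
\begin{equation}\label{eq:point}
i^N\land\dia\zeta(i^N\land\chi)\to\dia E\chi.
\end{equation}
By symmetry of $E$, the formula $i^N\land\chi$ implies $\dia E(i\land\dia E\chi)$. So the second conjunct in~\eqref{eq:point} implies $\dia\zeta(i\land\dia E\chi)$. With the first conjunct and~\eqref{eq:glob}, this gives $\dia{E;i?;\zeta;i?;E}\chi$, and hence $\dia E\chi$.

\emph{Claim.} If $\theta$ has an $\Hy$-derivation over $A$, then $\G$ derives $\varepsilon_N\to\theta^N$ for every finite $N$ containing the nominals of $\theta$.

We use induction on the length of the derivation. By~\eqref{eq:sat}, the translations of tautologies and of \ax{K}, \ax{Prog}, \ax{Conv}, \ax{Fix} and \ax{Ind} are equivalent to instances of the same schemes. The translations of \ax{Univ} are the properties of $\zeta$ noted above. The first axiom in \ax{Nom} follows from $\varepsilon_N$, and the second from \eqref{eq:glob}--\eqref{eq:point}.

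One direction of \ax{Int} is an axiom of $\G$. For the other, put $\psi=\dia{\alpha^N}i^N\land\dia{\beta^N}i^N$ and $\kappa=\psi?;\zeta;i^N?$. By~\eqref{eq:glob}, $\dia\kappa p$ implies $\dia{\alpha^N}(i^N\land\dia\zeta(i^N\land p))$. By~\eqref{eq:point} and~\eqref{eq:sat}, it therefore implies $\dia{\alpha^N}p$. Thus $\kappa\le\alpha^N$, likewise $\kappa\le\beta^N$, and so $\kappa\le\alpha^N\cap\beta^N$. Since $\psi$ implies $\dia\kappa i^N$, we are done.

The rule \ax{Mon} is simulated using $\varepsilon_N\to[\alpha^N]\varepsilon_N$.

For \ax{Cov}, we may assume $i\notin N$ after renaming $i$ in the derivation of the premise. Put $N'=N\cup\{i\}$. The inductive hypothesis gives $\varepsilon_{N'}\to\neg\dia{\gamma^{N'}}i^{N'}$. As $i$ implies $i^{N'}$ and $\dia{\gamma^{N'}}i$ implies $\dia\zeta i$, we obtain $\neg\dia{\varepsilon_N?;\gamma^{N'}}i$. Let $b$ be a new atomic program, and let $\gamma^\circ$ be the translation of $\gamma$ with $(\delta_N\cup b)^*$ in the place of $E$. Then $i$ does not occur in $\varepsilon_N?;\gamma^\circ$, and
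\[
\gamma^\circ[(i?;\zeta;i?)^*/b]\equiv\gamma^{N'},\qquad\gamma^\circ[\top?/b]\equiv\gamma^N.
\]
So \ax{Point} yields $\varepsilon_N\to\neg\dia{\gamma^N}\top$, as required.

For modus ponens, we first obtain the claim for a larger set that also contains the nominals of the premises. We then remove the surplus nominals one at a time, by the argument for \ax{Cov} with $\gamma=(\neg\theta)?$. This proves the claim.

Finally, take $N=\emptyset$. Since $E_\emptyset\equiv\top?$, every formula $\theta$ of the original language is provably equivalent to $\theta^\emptyset$.
\end{proof}

\begin{exa}
By Example~\ref{ex:basic}, an inclusion between terms of Kleene allegories holds for all relations iff $\alpha\le\beta$ holds in $\G$ for the corresponding programs. This finitary proof system is not equational. No finite equational one exists, even without iteration~\cite{DP20}.
\end{exa}

\subsection{The Plain Language}

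In IPDL we cannot travel backwards, but we can confine attention to a strongly connected component. For a program $\eta$, put $\dia\alpha_\eta\psi=\lp(\alpha;\psi?;\eta^*)$. For an expression of IPDL with $\U$, let $(\cdot)^\eta$ replace $\U$ with $\eta^*$ and every diamond with its $\eta$-version, also inside tests.

\begin{lem}\label{lem:scc}
Suppose that in a standard model, all atomic programs of $\theta$ denote subrelations of $R_{\eta^*}$. Then $\theta^\eta$ holds at $x$ iff $\theta$ holds at $x$ in the submodel on the strongly connected component $K$ of $x$ under $R_\eta$.
\end{lem}

\begin{proof}
Along with the claim, one shows by induction that $R_{\alpha^\eta}\subseteq R_{\eta^*}$ and that the restriction of $R_{\alpha^\eta}$ to $K$ is the meaning of $\alpha$ in the submodel. For composition and iteration, note that an $R_{\eta^*}$-path between states of $K$ stays in $K$. For diamonds, note that an $\alpha^\eta$-successor of $x$ has an $\eta^*$-step back to $x$ iff it lies in $K$.
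\end{proof}

Let $\G^+$ extend the system $\G$ for IPDL as follows, with $\eta$ a further schematic program.
\begin{enumerate}
\item For each modal axiom scheme $\theta$ of the system $\G$ for IPDL with $\U$, add the scheme $\theta^\eta$, with every schematic program $\alpha$ of $\theta$ replaced by $\alpha\cap\eta^*$.
\item Add copies of \ax{Meet} and \ax{Point} in which the displayed diamonds are replaced by their $\eta$-versions, and $p$ must not occur in $\eta$.
\item For $b$ an atomic program not occurring in $\theta$, add the rule
\[
\ax{Return}\quad\frac{[\beta](\dia\alpha\top\to\lp(\alpha;b))\to\theta}{\theta}\,.
\]
\end{enumerate}

\begin{thm}\label{thm:ipdl}
The finite system $\G^+$ is sound and complete for IPDL.
\end{thm}

\begin{proof}
The new axioms are valid by Lemma~\ref{lem:scc}. The copies of \ax{Meet} and \ax{Point} are sound for the same reason as the originals. For \ax{Return}, let $b$ denote the universal relation.

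Let $\theta$ be a valid IPDL formula. By Theorem~\ref{thm:icpdl} it has a $\G$-derivation using $\U$, with atomic programs in a finite non-empty set $A$. Let $\dia{\alpha_k}\psi_k$, $1\le k\le m$, be the diamond subformulas of $\theta$. Choose distinct new atomic programs $b_k$, and put $\beta=(\bigcup A)^*$ and $\eta=\bigcup A\cup\bigcup_kb_k$.

Apply $(\cdot)^\eta$ to every line of the derivation. For programs $\alpha$ over $A$ we have $\alpha^\eta\le\eta^*$, hence $\alpha^\eta\cap\eta^*\equiv\alpha^\eta$. So modal axioms become equivalent to axioms in~(1). Tautologies, modus ponens and substitution are preserved, and \ax{Mon} is simulated by monotonicity of programs. Applications of \ax{Meet} and \ax{Point} become applications of the rules in~(2), once the placeholder $a$ in \ax{Point} is renamed so as not to occur in $\eta$. Thus $\G^+$ derives $\theta^\eta$.

Put $H_k=[\beta](\dia{\alpha_k;\psi_k?}\top\to\lp(\alpha_k;\psi_k?;b_k))$ and $H=\bigwedge_kH_k$. Then $H\to[\alpha]H$ is derivable for every IPDL program $\alpha$ over $A$. By simultaneous induction on the subformulas $\psi$ and subprograms $\alpha$ of $\theta$, we show
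\[
\vdash H\to(\psi^\eta\otto\psi)\qquad\text{and}\qquad H?;\alpha^\eta\equiv H?;\alpha.
\]
Composition and iteration use the invariance of $H$. Intersection uses the equivalence $H?;(\alpha\cap\alpha')\equiv(H?;\alpha)\cap(H?;\alpha')$, which holds because $\cap$ is a greatest lower bound. The only other non-trivial case is $\psi=\dia{\alpha_k}\psi_k$. Here $\psi^\eta$ implies $\dia{\alpha_k^\eta}\psi_k^\eta$, which under $H$ implies $\psi$. Conversely, $H\land\psi$ implies $\lp(\alpha_k;\psi_k?;b_k)$. By the inductive hypothesis,
\[
H?;\alpha_k;\psi_k?;b_k\le\alpha_k^\eta;\psi_k^\eta?;\eta^*,
\]
so $H\land\psi$ implies $\psi^\eta$.

We conclude that $H\to\theta$ is derivable. Each $b_k$ occurs only in $H_k$, so $m$ applications of \ax{Return} give $\theta$.
\end{proof}

\section{Conjunctive Programs}

We return to the full language, with nominals, $\U$ and converse, and generalize intersection following~\cite{FFP}. A \emph{conjunctive program} $\gamma$ consists of a finite set $\Xi$ of variables, distinct variables $\xi_0,\xi_1\in\Xi$, and a finite set $Q$ of \emph{atoms} $\alpha(\xi,\xi')$ with $\xi\ne\xi'$ in $\Xi$. (Distinctness is no restriction, as $\top?$ expresses equality.) The programs in the atoms count as subprograms of $\gamma$, and conjunctive programs may be nested freely with the other constructs.

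We add to~\eqref{eq:sem} the clause that $x\mathrel{R_\gamma}y$ iff some map $g:\Xi\to W$ with $g\xi_0=x$ and $g\xi_1=y$ satisfies all atoms. This depends on a bounded number of witnesses, so there is a paste rule in the style of~\cite{SP}. For nominals $\bar\jmath=(j_\xi)_{\xi\in\Xi}$, let $Q(\bar\jmath)$ be the conjunction of the formulas $@_{j_\xi}\dia\alpha j_{\xi'}$ for $\alpha(\xi,\xi')\in Q$. We extend $\Hy$ with
\[
\ax{Conj}\ \ Q(\bar\jmath)\to @_{j_{\xi_0}}\dia\gamma j_{\xi_1}
\qquad
\ax{Paste}\ \frac{@_ij_{\xi_0}\land @_kj_{\xi_1}\land Q(\bar\jmath)\to\theta}{@_i\dia\gamma k\to\theta}\,,
\]
where in the rule, the $j_\xi$ are distinct and do not occur in the conclusion. There is one axiom scheme and one rule for each shape of $Q$.

\begin{thm}\label{thm:conj}
The extension of $\Hy$ with \ax{Conj} and \ax{Paste} is sound and complete for the language with conjunctive programs.
\end{thm}

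\begin{proof}
For soundness of \ax{Paste}, let the $j_\xi$ denote the witnesses. For completeness, we supply the additional case in each lemma that depends on the syntax of programs.

\emph{Named models.} In Lemma~\ref{lem:lind}, on adding $@_i\dia\gamma k$ add also $@_ij_{\xi_0}\land @_kj_{\xi_1}\land Q(\bar\jmath)$ with fresh $\bar\jmath$. This is consistent by \ax{Paste}. Together with \ax{Conj}, it ensures that the model of Lemma~\ref{lem:named} satisfies the new clause.

\emph{Configurations.} An atom $\alpha(\xi,\xi')$ can also be read from its other end, as $\alpha^-(\xi',\xi)$, with the same configurations. For $Y\subseteq\Xi$, let $\partial Y$ be the set of atoms with exactly one end in $Y$, each read from that end. A configuration in $F_\gamma X$ is a pair $(Y,c)$, where $\xi_0\in Y\subseteq\Xi\setminus\{\xi_1\}$ and $c$ assigns to each $e\in\partial Y$ a configuration $c_e$ over $X$ of the program of $e$. It is initial if $Y=\{\xi_0\}$ and all $c_e$ are initial. It is final if $Y=\Xi\setminus\{\xi_1\}$ and all $c_e$ are final.

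Given $Y\subseteq Y'$, call the variables in $Y$ \emph{old}, those in $Y'\setminus Y$ \emph{new}, and the others \emph{future}. Put $(Y,c)\preceq_\gamma(Y',d)$ iff $Y\subseteq Y'$ and there is a \emph{witness} $g:Y'\setminus Y\to W$ such that every atom $e$, in every reading $\alpha(\xi,\xi')$ covered by the following table, satisfies the corresponding entry:
\[
\begin{array}{l|ll}
&\xi'\text{ new}&\xi'\text{ future}\\\hline
\xi\text{ old}&c_e\preceq_\alpha O_\alpha(g\xi')&c_e\preceq_\alpha d_e\\
\xi\text{ new}&I_\alpha(g\xi)\preceq_\alpha O_\alpha(g\xi')&I_\alpha(g\xi)\preceq_\alpha d_e
\end{array}
\]
We check Lemma~\ref{lem:conf}. For (a), the empty witness gives reflexivity. For transitivity, take the union of the two witnesses, and compose the two entries for each atom that has a component in the middle configuration. For (b), extend the witness by $\xi_0\mapsto x$ and $\xi_1\mapsto y$, and apply (b) to each atom. For (c), replace $\bullet$ with $x$ in $c$ and with $y$ in $d$. Each entry is then a definable relation between two of $x$, $y$ and the $g\xi$, so a conjunctive program defines the whole condition.

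\emph{Existence.} In Lemma~\ref{lem:exist}, paste the range of a map $g$ witnessing $x\mathrel{R_\gamma}y$, and then extend the patchwork for each atom in turn.

\emph{Reflection.} Let $u\in B_s$, $v\in B_t$ and $u\mathrel{S_\gamma}v$. A \emph{placement} assigns to each variable $\xi$ a node $n\xi$ and a state $g\xi$, where
\[
n\xi_0=s,\qquad g\xi_0=h_su,\qquad n\xi_1=t,\qquad g\xi_1=h_tv.
\]
It also assigns to each atom $\alpha(\xi,\xi')$ an $\alpha$-run along the simple path from $n\xi$ to $n\xi'$, with one modification: the first and last configurations are taken directly in $F_\alpha W$, from $I_\alpha(g\xi)$ and $O_\alpha(g\xi')$, and no map $h_r$ is applied to them. A placement exists, by the inductive hypothesis applied to the points witnessing $u\mathrel{S_\gamma}v$. Choose one for which the subtree spanned by the nodes $n\xi$ is as small as possible.

We claim that this subtree is the path from $s$ to $t$. Otherwise it has a leaf $r\notin\{s,t\}$, with neighbour $r'$. Put $D=n^{-1}(r)$, so that $\xi_0,\xi_1\notin D$. The run of each atom $e\in\partial D$ crosses the edge $rr'$ in some configuration $b_e$. Define configurations $(\{\xi_0\},c)$ and $(\{\xi_0\}\cup D,d)$ over $B_r\cap B_{r'}$ as follows. For atoms in $\partial D$, use $b_e$. For the other atoms at $\xi_0$, let $c_e=d_e$ be any configuration over the non-empty set $C$. The restriction of $g$ to $D$ witnesses
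\[
h_r(\{\xi_0\},c)\preceq_\gamma h_r(\{\xi_0\}\cup D,d).
\]
By similarity the same holds for $h_{r'}$, with some witness $g'$. Move the variables in $D$ to $r'$ and give them the states $g'\xi$. The table supplies runs for the atoms with both ends in $D$. By transitivity, it also lets us shorten the run of each $e\in\partial D$ by the edge $rr'$. The runs of the remaining atoms avoid $r$. This gives a placement with a smaller subtree, a contradiction.

So all variables lie on the path $s=t_0,\dots,t_m=t$. For $0\le k\le m+1$, put
\[
Y_k=\{\xi_0\}\cup\{\xi\ne\xi_1\mid n\xi\in\{t_0,\dots,t_{k-1}\}\}.
\]
For $1\le k\le m$, the atoms in $\partial Y_k$ are exactly those whose runs cross $t_{k-1}t_k$. Let $c^k$ list the configurations in which they do so. Let $c^0$ list the configurations at the $\xi_0$-ends of the runs, with $u$ for $h_su$. Let $c^{m+1}$ list those at the $\xi_1$-ends, with $v$ for $h_tv$. Then $(Y_0,c^0),\dots,(Y_{m+1},c^{m+1})$ is a $\gamma$-run from $I_\gamma(u)$ to $O_\gamma(v)$, the step at $t_k$ being witnessed by the restriction of $g$ to $Y_{k+1}\setminus Y_k$.

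Lemmas~\ref{lem:def}, \ref{lem:straight} and~\ref{lem:truth} and the proof of Theorem~\ref{thm:main} now apply unchanged.
\end{proof}

\begin{exa}
The theorem provides a finitary proof system for the validities of the logic $\mathrm{CPDL}^+$ of~\cite{FFP}. As in Example~\ref{ex:basic}, it also derives every valid containment between binary queries built by nesting conjunctive two-way regular path queries, unions and transitive closure. We know of no earlier complete Hilbert system for this language.
\end{exa}

\section{Conclusions}

Induction is complete for PDL with intersection once states can be named. Names serve twice in the proof: they make the canonical model interpret intersection correctly, and they make the realizable pairs with a fixed endpoint definable. The second use takes the place of filtration. Since names can be simulated by identifying states, IPDL and ICPDL also have finite axiomatizations in their own languages.

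All our systems have rules with freshness conditions. We have not determined whether IPDL or ICPDL has a finite axiomatization without such rules, and our results do not give a quasi-equational axiomatization of Kleene allegories. Another question is which pure frame conditions can be added to $\Hy$ without losing completeness. Finally, the existence lemma relies on diamonds having finite witnesses, so a well-foundedness operator or general fixed points would need a further idea.

\end{document}
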